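\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{The large-order rogue waves of the Fokas--Lenells equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, the Darboux transformation gives a rogue wave of the Fokas--Lenells equation whose height is $2n+1$ times the background. We find its limiting shape as $n\to\infty$, uniformly on the whole $(x,t)$ plane. Unlike its counterpart for the nonlinear Schr\"odinger equation, the wave does not contract to a point. It becomes a ridge with length of order $n$ and duration of order $n^{-2}$. The crest is an explicit elementary curve with compact support, and every cross-section is a rescaled copy of one function, expressed by a solution of the degenerate third Painlev\'e equation. The ends of the crest change type at $ac^2=1$, where $a$ and $c$ are the wave number and the amplitude of the background.
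\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Fokas--Lenells equation, Darboux transformation, rogue wave, large-order limit, Painlev\'e equation.

\section{Introduction}

The Fokas--Lenells (FL) equation \cite{Fokas,LF}
\begin{equation}\label{FL}
iq_{xt}-iq_{xx}+2q_x-q_x|q|^2+iq=0
\end{equation}
is an integrable extension of the nonlinear Schr\"odinger (NLS) equation, used for short pulses in optical fibers \cite{Lenells}. It has the plane wave solution
\begin{equation}\label{seed}
q^{[0]}=c\exp\Big(i\Big(ax+\Big(\frac{(a+1)^2}{a}-c^2\Big)t\Big)\Big),\qquad c>0,
\end{equation}
which carries rogue waves when $0<ac^2<2$. We fix $a$ and $c$ in this range.

The first-order rogue wave was found in \cite{HXP}. Xu, He, Cheng and Porsezian \cite{XHCP} then used the Darboux transformation (DT) to write the $n$-order rogue waves through $2n\times2n$ determinants, and they plotted them for $n\le4$. Later work includes vectorial DTs \cite{MY}, rogue waves of the related massive Thirring model \cite{CYF}, and the patterns of coupled FL rogue waves when the order is fixed and an internal parameter is large \cite{LS}. These results do not describe the wave when the order itself is large.

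For the NLS equation this question has been answered. Bilman, Ling and Miller \cite{BLM} proved that the fundamental rogue wave has a limit on the scales $x\sim n^{-1}$, $t\sim n^{-2}$. The limit, called the rogue wave of infinite order, belongs to the Painlev\'e III hierarchy and had appeared in the work of Suleimanov on self-focusing \cite{Sul}. The far field was analyzed by Bilman and Miller \cite{BM1,BM2}. We know of no large-order result for the FL rogue waves.

The aim of this paper is to obtain one, and the outcome is of a different kind from the NLS limit. Let $q^{[n]}$ be the fundamental (highest) $n$-order rogue wave and put $N=2n+1$. We prove that
\begin{equation}\label{main}
\frac{q^{[n]}(x,t)}{Nc}=F(\chi)\,Q\big(N^2c^2F(\chi)^2\,t\big)+o(1),\qquad \chi=\frac{a(x+t)}{N},
\end{equation}
uniformly in $(x,t)\in\mathbb R^2$. The crest $F$ is given in closed form in eq.~\eqref{crest}. The cross-section $Q$ is expressed by a known Painlev\'e transcendent \cite{Sul,Kit,KV}. Thus the region of large amplitude grows in $x$ like $n$, whereas the NLS peak shrinks like $n^{-1}$.

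The proof uses a linear differential equation in the spectral parameter. The idea of normalizing the eigenfunction at the origin and counting the background as half a Darboux step comes from \cite{BLM,BM1,BM2}. We also use the classical adiabatic \cite{Kato} and complex WKB \cite{FIKN} arguments, in forms that are proved below. No Riemann--Hilbert analysis is needed.

The paper is arranged as follows. Section 2 recalls the DT and derives the equation in the spectral parameter. Section 3 bounds the wave away from the ridge, finds the cross-section and the crest, and proves eq.~\eqref{main} as Theorem \ref{thm:main}. Section 4 contains the conclusions.

\section{Darboux transformation}

Set
\begin{equation}\label{vars}
\xi=a(x+t),\quad \tau=\frac ta,\quad q=\sqrt{\frac2a}\,e^{2it}v,\quad
\gamma=c\sqrt{\frac a2}=\cos\theta,\quad 0<\theta<\frac\pi2 .
\end{equation}
Then eq.~\eqref{FL} becomes $v_{\xi\tau}+v+2i|v|^2v_\xi=0$, and the seed becomes
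\[
v_0=\gamma e^{i\vartheta},\qquad \vartheta=\xi+(1-2\gamma^2)\tau .
\]
Let $\sigma_1,\sigma_3$ be the Pauli matrices, and write
$\widehat p=\left(\begin{smallmatrix}0&p\\ \bar p&0\end{smallmatrix}\right)$ for $p\in\mathbb C$.
After a rescaling of $\lambda$, the Lax pair of \cite{XHCP} reads $\psi_\xi=U\psi$, $\psi_\tau=V\psi$, with
\begin{equation}\label{lax}
U=-\frac i2\lambda^2\sigma_3+\lambda\widehat{v_\xi},\qquad
V=-\frac i2\lambda^{-2}\sigma_3+\lambda^{-1}\widehat{iv}-i|v|^2\sigma_3 .
\end{equation}
Rogue waves are generated at $\lambda_0=e^{i\theta}$. We put $z_0=\lambda_0^2$, $\kappa=2-4\gamma^2$ and
\[
\Delta_\pm=1+\lambda^2\pm2\gamma\lambda,\qquad
\Delta=\Delta_+\Delta_-=1+\kappa\lambda^2+\lambda^4=(\lambda^2-z_0)(\lambda^2-\bar z_0).
\]
The standard basis of $\mathbb C^2$ is $e_1,e_2$, and $e_\pm=(e_1\pm e_2)/\sqrt2$. Matrix norms are operator norms. Constants $C$ never depend on $n$.

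We call a matrix function $H$ \emph{symmetric} if $H(-\lambda)=\sigma_3H(\lambda)\sigma_3$ and $\overline{H(\bar\lambda)}=\sigma_1H(\lambda)\sigma_1$. Both $U$ and $V$ are symmetric. A symmetric matrix has the form
\begin{equation}\label{forms}
\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix}\ \text{for }\lambda\in\mathbb R,\qquad
\begin{pmatrix}\alpha&\beta\\ -\bar\beta&\bar\alpha\end{pmatrix}\ \text{for }\lambda\in i\mathbb R .
\end{equation}

\subsection{One-fold Darboux transformation}

Given a nonzero vector $\psi=(\phi,\varphi)^T$, there is exactly one matrix
\begin{equation}\label{D}
D(\lambda)=I+\lambda\widehat b+\lambda^2\operatorname{diag}(d,\bar d)
\end{equation}
with $D(\lambda_0)\psi=0$. It is given by
\begin{equation}\label{bd}
b=-\frac{2i\sin2\theta\;\phi\bar\varphi}{w},\qquad d=-\frac{\bar w}{w},\qquad
w=\lambda_0|\phi|^2-\bar\lambda_0|\varphi|^2 .
\end{equation}
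Since $\operatorname{Im}w=|\psi|^2\sin\theta>0$, the numbers $b,d$ are smooth functions of the line $\mathbb C\psi\in\mathbb{CP}^1$.

We use the one-fold DT of \cite[Theorem 1]{XHCP}, which in these variables says the following. \emph{If $v$ is a solution and $\psi\ne0$ solves its Lax pair at $\lambda_0$, then $\tilde v=v+b$ is a solution, and $D$ maps solutions of the Lax pair of $v$ to solutions of the Lax pair of $\tilde v$.}

\begin{lemma}\label{lem:one}
We have $\det D=\Delta$ and
\[
|b|^2+|1-d|^2=4\gamma^2,\qquad \partial_\xi\arg d=|\tilde v_\xi|^2-|v_\xi|^2,
\]
where $\arg d$ is smooth and takes values in $(-\pi,\pi)$.
\end{lemma}

\begin{proof}
The real polynomial $\det D=1+(d+\bar d-|b|^2)\lambda^2+\lambda^4$ vanishes at $\lambda_0$, so it equals $\Delta$. This gives the first identity, and $d\neq-1$ because $\gamma<1$. The coefficients of $\lambda^3$ and $\lambda^2$ in $D_\xi+DU=\tilde UD$ give
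\[
ib=\bar d\,\tilde v_\xi-d\,v_\xi,\qquad d_\xi=\bar b\,\tilde v_\xi-b\,\bar v_\xi .
\]
Eliminating $b$, we get $d_\xi=i(|\tilde v_\xi|^2-|v_\xi|^2)d$.
\end{proof}

\subsection{$n$-fold Darboux transformation}

Let $\psi_0(\lambda)$ be a solution of the Lax pair of $v_0$ that is holomorphic near $\lambda_0$, with $\psi_0(\lambda_0)\neq0$. We iterate the DT at $\lambda_0$ as in \cite{GLL}. For $k\ge1$, let $D_k$ be the matrix \eqref{D} with $D_k(\lambda_0)\psi_{k-1}(\lambda_0)=0$, let $b_k,d_k$ be its coefficients, and put
\[
v_k=v_{k-1}+b_k,\qquad \psi_k=\frac{D_k\psi_{k-1}}{\lambda-\lambda_0},\qquad T_k=D_k\cdots D_1 .
\]
Here $\psi_k(\lambda_0)\ne0$, because $(\adj D_k)\psi_k=\Delta\psi_{k-1}/(\lambda-\lambda_0)$.

The matrix $T_n$ is a symmetric polynomial of degree $2n$ with $T_n(0)=I$ and $T_n\psi_0=O((\lambda-\lambda_0)^n)$. These conditions determine it: for a second such matrix $\tilde T$, the quotient $\tilde TT_n^{-1}$ is entire and bounded. They are the confluent kernel conditions behind the determinant formula of \cite[Theorem 3]{XHCP}. We call $v_n$ an \emph{$n$-order rogue wave}. Its free parameters lie in the choice of $\psi_0$.

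The \emph{fundamental} rogue wave corresponds to $\psi_0(\lambda)\equiv e_-$ at $\xi=\tau=0$. In this case, at the origin, every $D_k$ equals
\[
G(\lambda)=(1+\lambda^2)I+2\gamma\lambda\sigma_1 ,
\]
as follows by induction from $Ge_\pm=\Delta_\pm e_\pm$ and $\Delta_-(\lambda_0)=0$.

\begin{theorem}\label{thm:all}
Every $n$-order rogue wave is smooth and satisfies $|v_n|\le N\gamma$ and
\begin{equation}\label{holder}
|v_n(\xi+h,\tau)-v_n(\xi,\tau)|^2\le h(\gamma^2h+2\pi n),\qquad h>0 .
\end{equation}
The equality $|v_n(0,0)|=N\gamma$ holds exactly for the fundamental rogue wave.
\end{theorem}

\begin{proof}
Smoothness follows from eq.~\eqref{bd}, and $|b_k|\le2\gamma$ gives $|v_n|\le N\gamma$. Equality at the origin means that $b_k=2\gamma$ there for all $k$, that is, $D_k=G$. This fixes the line of each $\psi_{k-1}(\lambda_0)$ at the origin, and hence fixes $v_1,\dots,v_n$ in turn.

By Lemma \ref{lem:one}, $|\partial_\xi v_n|^2=\gamma^2+\partial_\xi\sum_k\arg d_k$. Its integral over an interval of length $h$ is at most $\gamma^2h+2\pi n$. The Cauchy--Schwarz inequality gives eq.~\eqref{holder}.
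\end{proof}

The factor $2n+1$ is familiar from the NLS and derivative NLS equations \cite{WYWH,YCY}. The important part of Theorem \ref{thm:all} for us is eq.~\eqref{holder}. It shows that a wave with $|v_n|\ge\delta N$ at one point has $|v_n|\ge\delta N/2$ up to a distance $\delta^2N/17$ in $\xi$, whatever its parameters are.

From now on $v_k$ denotes the fundamental rogue wave of order $k$.

\subsection{The equation in the spectral parameter}

Substitution in eq.~\eqref{lax} shows that the Lax pair of $v_0$ has the solution
\[
\Psi_0=e^{i\vartheta\sigma_3/2}\exp\Big(-\frac i2(\xi+\tau\lambda^{-2})G\sigma_3\Big).
\]
The matrix $\Psi_k=T_k\Psi_0G^{-k}$ solves the Lax pair of $v_k$ and equals $I$ at the origin. It is therefore symmetric and holomorphic for $\lambda\ne0$, with determinant $1$. When $\tau=0$ it is entire, and it equals $I$ at $\lambda=0$.

Let $\eta=\frac12\log(\Delta_+/\Delta_-)$, so that $G=\sqrt\Delta\,e^{\eta\sigma_1}$. We start from $\eta=0$, $\sqrt\Delta=1$ at $\lambda=0$ and continue analytically. On the real and imaginary axes we continue along the axis. Since $G\sigma_3=\sqrt\Delta\,e^{\eta\sigma_1/2}\sigma_3e^{-\eta\sigma_1/2}$, we get two expressions for one multivalued solution of the Lax pair of $v_n$:
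\begin{equation}\label{Phi}
\Phi=\Psi_ne^{N\eta\sigma_1/2}=Me^{-i\Omega\sigma_3},
\end{equation}
where
\[
M=\Delta^{-n/2}\,T_n\,e^{i\vartheta\sigma_3/2}e^{\eta\sigma_1/2},\qquad
\Omega=\tfrac12\sqrt\Delta\,(\xi+\tau\lambda^{-2}).
\]
Put $A=\Phi_\lambda\Phi^{-1}$ and $Y=\Phi\sigma_3\Phi^{-1}=M\sigma_3M^{-1}$. As $\eta_\lambda=2\gamma(1-\lambda^2)/\Delta$, we have
\begin{equation}\label{A}
A=(\Psi_n)_\lambda\Psi_n^{-1}+\frac{N\gamma(1-\lambda^2)}{\Delta}\Psi_n\sigma_1\Psi_n^{-1}
=M_\lambda M^{-1}-i\Omega_\lambda Y .
\end{equation}
We write $R=|\xi|+|\tau|$.

\begin{lemma}\label{lem:A}
The matrix $\lambda A$ is traceless and symmetric, and $B=\lambda^3\Delta A=\sum_{j=0}^8B_j\lambda^j$ is a polynomial. At $\lambda=0$,
\begin{equation}\label{exp0}
\lambda A=-2\tau V+\lambda\widehat{\ell_1}+i\ell_2\lambda^2\sigma_3+\lambda^3\widehat{\ell_3}+O(\lambda^4),\qquad
\ell_1=v_n+2\tau\,\partial_\tau v_n ,
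\end{equation}
with $\ell_2$ real. Moreover, with $C$ depending only on $\theta$,
\begin{gather}
\|Y(iy)\|=1,\qquad \|(A+i\Omega_\lambda Y)(iy)\|\le\frac{CN}{1+y^2}\qquad(y>0),\label{imag}\\
\|B_j\|\,y^j\le C\big((N+R)y^3+|\tau|\big)\qquad(0<y\le1).\label{coef}
\end{gather}
\end{lemma}

\begin{proof}
The first expression in eq.~\eqref{A} shows that $\lambda A$ is single-valued, traceless and symmetric, and that its only singularities in $\mathbb C\setminus\{0\}$ are simple poles at the zeros of $\Delta$. Each branch of $M$ is holomorphic and invertible at $0$ and at $\infty$. So the second expression gives $A=O(\lambda^{-3})$ at $0$ and $A=O(\lambda)$ at $\infty$. Hence $B$ is a polynomial of degree at most $8$.

Near $0$ we have $\Omega=\tau/(2\lambda^2)+\vartheta/2+O(\lambda^2)$ and $\eta=2\gamma\lambda+O(\lambda^3)$. Thus
\[
\Phi=\tilde Me^{-i\tau\sigma_3/(2\lambda^2)},\qquad \tilde M=I+\lambda\widehat{v_n}+O(\lambda^2).
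\]
The operator $\lambda\partial_\lambda+2\tau\partial_\tau$ annihilates $\tau/\lambda^2$, so $\lambda A+2\tau V=(\lambda\tilde M_\lambda+2\tau\tilde M_\tau)\tilde M^{-1}$. With the symmetry, this gives eq.~\eqref{exp0}.

On the imaginary axis $\Delta>0$ and $\eta$ is imaginary. By eq.~\eqref{forms}, all the factors $D_k/\sqrt\Delta$, $e^{i\vartheta\sigma_3/2}$, $e^{\eta\sigma_1/2}$ of $M$ are then unitary. They are smooth in $y$, and in $1/y$ near infinity, and $(b_k,d_k)$ lies in a fixed compact set. So each factor has derivative at most $C/(1+y^2)$, which proves eq.~\eqref{imag}.

For $0<y\le1$ we have $|\Omega_\lambda(iy)|\le C(|\xi|+|\tau|y^{-3})$. Hence $\|B(isy)\|\le C((N+R)y^3+|\tau|)$ for $0\le s\le1$. All norms on polynomials in $s$ of degree at most $8$ are equivalent, and eq.~\eqref{coef} follows.
\end{proof}

\section{The $n$-order rogue waves and their large-order limit}

\subsection{Bounds away from the ridge}

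\begin{lemma}\label{lem:far}
With $C$ depending only on $\theta$,
\begin{equation}\label{far}
|v_n|\le C\Big(\frac{N+R}{|\tau|}\Big)^{1/3},\qquad |v_n|\le C\Big(1+\frac{N^2}{R}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By eq.~\eqref{exp0}, $\|B_1\|=2|\tau||v_n|$. The first bound is eq.~\eqref{coef} with $j=1$ and $y^3=|\tau|/(N+R)$.

Since $|v_n|\le N\gamma$, it is enough to prove the second bound for $R\ge K_0N$, where $K_0$ is a large constant. Fix $1\le k<n$, and let $A,B$ now refer to $v_k$. The function
\[
p_0=(\lambda^3\Delta\Omega_\lambda)^2=\Delta\Big(\tfrac14\lambda^3\Delta_\lambda(\xi+\tau\lambda^{-2})-\tau\Delta\Big)^2
\]
is a polynomial of degree at most $16$. Because $z_0$ is not real, $|\xi+\tau\bar z_0|\ge R/C$, and so $|p_0'(\lambda_0)|\ge R^2/C$. By eq.~\eqref{imag}, $\det B-p_0=O(NR)$ on the segment $[i/2,i]$, and therefore coefficient by coefficient. For large $K_0$ we obtain
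\[
R^2/C\le|(\det B)'(\lambda_0)|\le2\|B(\lambda_0)\|\,\|B'(\lambda_0)\|\le CR\,\|B(\lambda_0)\| ,
\]
where the last step uses eq.~\eqref{coef} with $y=1$. By eq.~\eqref{A}, the matrix $\Psi_k\sigma_1\Psi_k^{-1}$ at $\lambda_0$ then has norm at least $R/(CN)$. This norm equals $\cot(\alpha/2)$, where $\alpha$ is the angle between its eigenlines $\mathbb C\Psi_ke_+$ and $\mathbb C\Psi_ke_-$. Hence $\alpha\le CN/R$.

We have $D_{k+1}\Psi_k=\Psi_{k+1}G$ and $(\adj D_k)\Psi_k=\Psi_{k-1}\adj G$. So at $\lambda_0$ the kernel of $D_{k+1}$ is $\mathbb C\Psi_ke_-$, and the kernel of $\adj D_k$ is $\mathbb C\Psi_ke_+$. The matrix $\adj D_k$ has the form \eqref{D} with $b=-b_k$. Since $b$ is a Lipschitz function of the kernel, $|b_{k+1}+b_k|\le CN/R$. Adding the $b_k$ in pairs gives $|v_n|\le3\gamma+CN^2/R$.
\end{proof}

\subsection{The cross-section}

Define $Q$ on $\mathbb R$ by
\begin{equation}\label{Q}
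Q(T)=\int_0^1\exp\Big(-i\int_0^{s^2T}|Q(T')|^2dT'\Big)ds .
\end{equation}
Any solution has $|Q|\le1$. On such functions the right side is a Volterra operator with a Lipschitz nonlinearity, so Picard iteration gives a unique continuous solution. The same iteration on a small complex disc, with $Q(T)\overline{Q(\bar T)}$ in place of $|Q|^2$, shows that $Q=1-iT/3+\cdots$ is analytic at $0$.

To identify $Q$, put
\[
Z(s)=sQ(s^2)\exp\Big(i\int_0^{s^2}|Q|^2\Big).
\]
Then eq.~\eqref{Q} gives $Z'=1+2i|Z|^2Z/s$. Solving this for $\bar Z$ and substituting in the conjugate equation, we find
\begin{equation}\label{P3}
Z''=\frac{(Z')^2}{Z}-\frac{Z'}{s}+\frac{2iZ^2+1}{s}-\frac1Z .
\end{equation}
This is the degenerate third Painlev\'e equation, and $Z$ is its odd solution holomorphic at the origin. Up to complex conjugation and a constant factor, it is the function called Suleimanov's solution in \cite{KV}; see also \cite{Sul,Kit}. The proofs below use only eq.~\eqref{Q}.

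\begin{theorem}\label{thm:cross}
For each $K>0$ there is a constant $C_K$ such that
\[
\big|v_n(\xi,\tau)-v_n(\xi,0)\,Q\big(2|v_n(\xi,0)|^2\tau\big)\big|\le C_K
\qquad\text{for }|\xi|\le KN,\ |\tau|\le KN^{-2}.
\]
Moreover, $|Q(T)|\le C|T|^{-1/3}$.
\end{theorem}

\begin{proof}
Fix $\xi$ and write $v(\tau)=v_n(\xi,\tau)$. From $\Phi_{\lambda\tau}=\Phi_{\tau\lambda}$ we get $(\lambda A)_\tau=\lambda V_\lambda+[V,\lambda A]$. By eq.~\eqref{exp0}, the coefficient of $\lambda$ in this identity is
\[
\partial_\tau\ell_1+2i|v|^2\ell_1=2\ell_2v-i\ell_3 .
\]
In the stated region $\ell_2,\ell_3=O(N)$ by eq.~\eqref{coef}, so the right side is $O(N^2)$. Therefore
\[
\ell_1(\tau)=v(0)\exp\Big(-2i\int_0^\tau|v|^2\Big)+O(1).
\]
Since $\ell_1(s^2\tau)=\partial_s\big(sv(s^2\tau)\big)$, it follows that
\[
v(\tau)=v(0)\int_0^1\exp\Big(-2i\int_0^{s^2\tau}|v|^2\Big)ds+O(1).
\]
The function $g(\tau)=v(0)Q(2|v(0)|^2\tau)$ satisfies the same equation without the error term. Both $|v|$ and $|g|$ are at most $N$, so
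\[
|v-g|(\tau)\le C+4N^2\Big|\int_0^\tau|v-g|\Big| .
\]
Gronwall's inequality gives the first assertion. For the second, take $\xi=0$ and $\tau=T/(2N^2\gamma^2)$, use the first bound in eq.~\eqref{far}, and let $n\to\infty$.
\end{proof}

\subsection{The crest}

It remains to find $v_n(\xi,0)$. Let $\omega_*=\min(2\theta,\pi/2)$. For $\theta\le\omega\le\omega_*$, define $F$ parametrically by
\begin{equation}\label{crest}
|\chi|=\frac{\sin^{3/2}(2\omega-2\theta)}{\sin\omega\,\sqrt{\sin2\theta}},\qquad
F(\chi)=\frac{\sin(2\theta-\omega)\cot\omega}{\cos\theta}\sqrt{\frac{\sin2\omega}{\sin2\theta}} .
\end{equation}
Inside this interval $0<2\omega-2\theta<\omega<\pi/2$, so
\begin{align*}
\frac{d\log|\chi|}{d\omega}&=3\cot(2\omega-2\theta)-\cot\omega>0,\\
\frac{d\log F}{d\omega}&=-\cot(2\theta-\omega)-\frac{2-\cos2\omega}{\sin2\omega}<0 .
\end{align*}
Thus $|\chi|$ increases from $0$ to a number $\chi_*$, while $F$ decreases from $1$ to $0$. Explicitly,
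\begin{equation}\label{chistar}
\chi_*=\begin{cases}\sqrt{ac^2(2-ac^2)},&0<ac^2\le1,\\ 1,&1\le ac^2<2.\end{cases}
\end{equation}
We set $F(\chi)=0$ for $|\chi|\ge\chi_*$.

\begin{theorem}\label{thm:crest}
As $n\to\infty$, $v_n(N\chi,0)/(N\gamma)\to F(\chi)$ locally uniformly on $\mathbb R$.
\end{theorem}

The plan is to show that, wherever the limit is nonzero, the limit of $\det A/N^2$ has two double zeros in the variable $\lambda^2$. This leaves no free parameter.

By Theorem \ref{thm:all}, the functions $v_n(N\chi,0)/(N\gamma)$ are bounded and equicontinuous. Let $F_\infty$ be their locally uniform limit along any subsequence. It is enough to show that $F_\infty=F$.

Fix $\chi\ne0$ with $F_\infty(\chi)\neq0$, and take $\xi=N\chi$, $\tau=0$. Constants may now depend on $\chi$. By Lemma \ref{lem:A}, $\Delta A/N$ is a polynomial of degree at most $5$ with bounded coefficients, and $A(0)=\widehat{v_n}$. We pass to a further subsequence along which these coefficients converge, and write $A/N\to\cA$. Define real polynomials $P_n\to P$ by
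\[
P_n(\lambda^2)=-N^{-2}\Delta^2\det A,\qquad P(\lambda^2)=-\Delta^2\det\cA .
\]
The eigenvalues of $\cA$ are $\pm\mu$, where $\mu=\sqrt{P(\lambda^2)}/\Delta$.

At infinity $M^{-1}M_\lambda=O(\lambda^{-2})$ and $\Omega_\lambda^2=\xi^2\lambda^2+O(\lambda^{-2})$. Hence $\det A=\xi^2\lambda^2+O(\lambda^{-1})$ by eq.~\eqref{A}. Together with the residue of $A$ at $\lambda_0$ and its value at $0$, this gives
\begin{equation}\label{P}
\begin{gathered}
P(z)=-\chi^2(z^5+2\kappa z^4)+O(z^3),\\
P(z_0)=\gamma^2(1-z_0)^2,\qquad P(0)=\gamma^2|F_\infty(\chi)|^2>0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:neg}
The polynomial $P$ has a negative zero of even multiplicity.
\end{lemma}

\begin{proof}
On the imaginary axis $\Phi$ is unitary, so $A$ is Hermitian and traceless. Thus $P\ge0$ on $(-\infty,0]$, and we only have to find a zero there. Suppose there is none. Then $P_n(-y^2)\ge(1+y)^{10}/C$ for all $y\ge0$ and all large $n$. At $\lambda=iy$ define
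\[
\mu_n=\frac{\sqrt{P_n(-y^2)}}{\Delta},\qquad J=\frac{A}{N\mu_n},\qquad W=\frac{JJ_y}{2iN\mu_n}.
\]
Counting degrees, we get $\|W\|\le CN^{-1}(1+y)^{-2}$ and $\|W_y\|\le CN^{-1}(1+y)^{-3}$.

We have $J^2=I$, $JJ_y=-J_yJ$ and $Y_y=iN\mu_n[J,Y]$. These imply $\tr(JY_y)=0$ and $\tr(WY_y)=-\tr(J_yY)$. Therefore
\[
\frac{d}{dy}\tr\big((J+W)Y\big)=\tr(W_yY).
\]
Since $\|Y\|=1$, the values of $\tr(JY)$ on $[0,\infty)$ differ from each other by $O(1/N)$. At $y=0$, $J$ is off-diagonal and $Y=\sigma_3$, so $\tr(JY)=0$. But $|\tr(JY)|\to2$ as $y\to\infty$, by eq.~\eqref{imag} and $|\Omega_\lambda|\to\infty$. This is a contradiction for large $n$.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $\Gamma(s)$, $0\le s\le S$, be a smooth path that avoids the zeros and poles of $\mu$, and let a branch of $\mu$ along it satisfy $\operatorname{Re}(\mu\Gamma')\ge\frac12$. Let $f_n$ be nonzero solutions of $f_\lambda=Af$, continued along $\Gamma$. Suppose that, at $\Gamma(0)$, the angle between $f_n$ and the eigenline of $\cA$ for $-\mu$ is bounded away from zero. Then for large $n$,
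\[
|f_n(\Gamma(S))|\ge e^{NS/4}|f_n(\Gamma(0))| .
\]
\end{lemma}

\begin{proof}
Write $\cA=\mu H\sigma_3H^{-1}$ along $\Gamma$, with $H(s)$ smooth. The vector $g=H^{-1}f_n$ satisfies $g_s=N(\mu\Gamma'\sigma_3+o(1))g$ uniformly on $[0,S]$. It starts in a cone $|g_1|\ge\delta|g_2|$ with $\delta>0$ independent of $n$. For large $n$ the ratio $|g_1/g_2|$ increases on the boundary of this cone, so $g$ stays in it. There $\partial_s\log|g_1|\ge N/3$, and the claim follows.
\end{proof}

Let $E=\{e_1,e_2,e_+,e_-\}$.

\begin{lemma}\label{lem:align}
Let $\lambda_*$ be real with $P(\lambda_*^2)\ne0$. Then each eigenline of $\cA(\lambda_*)$ is a limit point of the lines $\mathbb C\,\Phi(\lambda_*)e$, as $n\to\infty$, for some $e\in E$.
\end{lemma}

\begin{proof}
We first show that there is a constant $C_0$ such that, on every branch,
\begin{equation}\label{minbound}
\min_{e\in E}|\Phi(\lambda)e|\le e^{C_0N}\qquad\text{whenever }\Delta(\lambda)\ne0 .
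\end{equation}
Take four small discs around the zeros of $\Delta$. Outside them each factor of $M$ is bounded, so $\|M\|\le e^{CN}$. One of $|e^{\pm i\Omega}|$ is at most $1$, so $e_1$ or $e_2$ satisfies the bound by eq.~\eqref{Phi}. On the boundaries of the discs $|\Omega|\le CN$, which gives $\|\Psi_n\|\le e^{CN}$. The same holds inside by the maximum principle. There $\Phi e_\pm=e^{\pm N\eta/2}\Psi_ne_\pm$, so $e_+$ or $e_-$ satisfies the bound.

We also have $\|\Phi(\lambda_*)\|\le e^{CN}$ and $\det\Phi=1$. After enlarging $C_0$, we therefore have $|\Phi(\lambda_*)e|\ge e^{-C_0N}$ for all $e\in E$.

Choose the sign of $\mu(\lambda_*)$ so that the given eigenline belongs to $-\mu$. For $|\alpha|\le\pi/3$, solve
\[
\Gamma'(s)=\frac{e^{i\alpha}}{\mu(\Gamma(s))},\qquad\Gamma(0)=\lambda_* .
\]
This path has unit speed in the metric $|\mu\,d\lambda|$. By eq.~\eqref{P}, $\mu$ has simple poles at the zeros of $\Delta$ and grows linearly at infinity, so these five points are at infinite distance. Thus $\Gamma$ exists for all $s\ge0$ unless it runs into a zero of $\mu$ at a finite time $s_1$. In that case $s_1e^{i\alpha}$ is a value of $\int\mu\,d\lambda$ from $\lambda_*$ to a zero. There are only countably many such values. We may therefore choose $\alpha$ so that $\Gamma$ exists for all $s\ge0$.

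If the lemma were false, Lemma \ref{lem:grow} would apply to all four solutions $\Phi e$. With $S>8C_0$ it would give $|\Phi(\Gamma(S))e|>e^{C_0N}$ for every $e\in E$, contrary to eq.~\eqref{minbound}.
\end{proof}

\begin{lemma}\label{lem:pos}
The number $F_\infty(\chi)$ is real, and $P$ has a positive zero of even multiplicity.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:align} at $\lambda_*=0$, where $\Phi=I$. The eigenvectors of $\cA(0)=\gamma\widehat{F_\infty}$ are $(F_\infty,\pm|F_\infty|)^T$. They must be parallel to members of $E$, so $F_\infty(\chi)$ is real.

By eq.~\eqref{P}, $P$ has a smallest positive zero $z_+$. Suppose that $P$ changes sign there. Take $\lambda_1<\sqrt{z_+}<\lambda_2$ close to $\sqrt{z_+}$, so that $P(\lambda_2^2)<0$. Lemma \ref{lem:grow} on the segment $[0,\lambda_1]$, and the bound $\|A\|\le CN$ near $\sqrt{z_+}$, give
\[
\|\Phi(\lambda_2)\|\ge\exp\Big(\frac N4\int_0^{\lambda_1}|\mu|\,d\lambda-CN(\lambda_2-\lambda_1)\Big).
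\]
If $\lambda_2-\lambda_1$ is small enough, this tends to infinity.

Now $\Phi(\lambda_2)$ has the first form in eq.~\eqref{forms}, with $|\alpha|^2-|\beta|^2=1$ and $|\alpha|\to\infty$. So for each $e\in E$, the ratio of the moduli of the two components of $\Phi(\lambda_2)e$ tends to $1$. By Lemma \ref{lem:align}, $\cA(\lambda_2)$ then has an eigenvector of the form $(\zeta,\bar\zeta)^T$. But $\cA(\lambda_2)$ also has the first form in eq.~\eqref{forms}, so it maps this vector to another one of the same form. The eigenvalue is therefore real, which contradicts $P(\lambda_2^2)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crest}]
By Lemmas \ref{lem:neg} and \ref{lem:pos},
\[
P(z)=\chi^2(\rho-z)(z-z_-)^2(z-z_+)^2,\qquad z_-<0<z_+,
\]
and $\rho>0$ because $P(0)>0$. Put $p=-z_-z_+>0$. The coefficient of $z^4$ in eq.~\eqref{P} gives $z_-+z_+=-\kappa-\rho/2$. Since $z_0^2+\kappa z_0=-1$ and $\gamma^2(1-z_0)^2=-z_0\sin^22\theta$, the condition at $z_0$ becomes
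\begin{equation}\label{alg}
\chi^2(1-\rho\bar z_0)\Big(1+p-\frac{\rho z_0}{2}\Big)^2=\sin^22\theta .
\end{equation}
The argument of $1-\rho\bar z_0$ lies in $(0,\pi-2\theta)$. Write $1-\rho\bar z_0=re^{i(\pi-2\omega)}$ with $\theta<\omega<\pi/2$. Then
\[
\rho=\frac{\sin2\omega}{\sin(2\omega-2\theta)},\qquad r=\frac{\sin2\theta}{\sin(2\omega-2\theta)} .
\]
Take the square root of eq.~\eqref{alg}. The sign is fixed by $\operatorname{Im}z_0>0$, and we get
\[
|\chi|\Big(1+p-\frac{\rho z_0}{2}\Big)=\frac{\sin2\theta}{\sqrt r}\,(\sin\omega-i\cos\omega).
\]
The imaginary and real parts give
\[
|\chi|=\frac{\sin(2\omega-2\theta)}{\sqrt r\,\sin\omega},\qquad
|\chi|\,p=\frac{\sin(2\theta-\omega)\cot\omega}{\sqrt r}.
\]
As $p>0$, we must have $\omega<2\theta$, and hence $\omega<\omega_*$. The first relation is the first formula in eq.~\eqref{crest}, so $|\chi|<\chi_*$. The second gives
\[
\gamma|F_\infty(\chi)|=\sqrt{P(0)}=\sqrt\rho\,|\chi|\,p=\gamma F(\chi).
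\]

We have shown that, for $\chi\neq0$, either $F_\infty(\chi)=0$, or $|\chi|<\chi_*$ and $F_\infty(\chi)=\pm F(\chi)$. In particular $F_\infty=0$ for $|\chi|\ge\chi_*$. On $(-\chi_*,\chi_*)$ the continuous function $F_\infty/F$ takes values in $\{0,1,-1\}$ and equals $1$ at $\chi=0$. Hence $F_\infty=F$.
\end{proof}

\subsection{The limit on the whole plane}

\begin{theorem}\label{thm:main}
Let $0<ac^2<2$ and $N=2n+1$. Let $q^{[n]}$ be the fundamental $n$-order rogue wave of eq.~\eqref{FL} on the background \eqref{seed}. With $Q$ and $F$ given by eqs.~\eqref{Q} and \eqref{crest}, and $\chi=a(x+t)/N$,
\[
\lim_{n\to\infty}\ \sup_{(x,t)\in\mathbb R^2}
\Big|\frac{q^{[n]}(x,t)}{Nc}-F(\chi)\,Q\big(N^2c^2F(\chi)^2\,t\big)\Big|=0 .
\]
\end{theorem}

\begin{proof}
By eq.~\eqref{vars}, $q^{[n]}/(Nc)=e^{2it}v_n/(N\gamma)$ and $c^2t=2\gamma^2\tau$. Denote the second term by $L_n$. It vanishes for $|\xi|\ge N$, and $|L_n|\le C(N^2|\tau|)^{-1/3}$ by Theorem \ref{thm:cross}. Fix $K\ge2$ and divide the plane into three regions.

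If $R\ge KN$, the second bound in eq.~\eqref{far} gives $|v_n|/N\le C/N+C/K$. Here $|\xi|\ge N$ or $|\tau|\ge N$, so $|L_n|\le C/N$.

If $R\le KN$ and $|\tau|\ge K^2N^{-2}$, the first bound in eq.~\eqref{far} gives $|v_n|/N\le CK^{-1/3}$. Also $|L_n|\le CK^{-2/3}$.

If $R\le KN$ and $|\tau|\le K^2N^{-2}$, then $e^{2it}\to1$, and the difference tends to zero uniformly by Theorems \ref{thm:cross} and \ref{thm:crest}.

So the upper limit of the supremum is at most $CK^{-1/3}$, and $K$ is arbitrary.
\end{proof}

At the summit, eq.~\eqref{crest} gives $|\chi|\asymp(\omega-\theta)^{3/2}$ and $1-F\asymp\omega-\theta$. The crest therefore always has a cusp there, with $1-F\asymp|\chi|^{2/3}$. Its ends depend on the background.

\medskip
\noindent\textbf{Case 1).} When $0<ac^2<1$, we have $\omega_*=\pi/2$. At this point $d|\chi|/d\omega>0$ and $F\asymp(\omega_*-\omega)^{3/2}$, so
\[
F\asymp(\chi_*-|\chi|)^{3/2}.
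\]
If we put $\omega=\frac\pi2-s(\frac\pi2-\theta)$ and let $ac^2\to0$, then $F\to s^{3/2}$ and $|\chi|/\chi_*\to(1-s)^{3/2}$. For a weak background the crest thus approaches the astroid $F^{2/3}+|\chi/\chi_*|^{2/3}=1$.

\medskip
\noindent\textbf{Case 2).} When $ac^2=1$, put $\epsilon=\pi/2-\omega$. Then $|\chi|=1-\frac52\epsilon^2+O(\epsilon^4)$ and $F\sim2\epsilon^{5/2}$, so
\[
F\asymp(1-|\chi|)^{5/4}.
\]

\medskip
\noindent\textbf{Case 3).} When $1<ac^2<2$, we have $\omega_*=2\theta$. At this point $d|\chi|/d\omega>0$ and $F$ has a simple zero, so
\[
F\asymp1-|\chi| .
\]
The crest ends in a corner. The length of the ridge in $x$ is $2(2n+1)/a$ to leading order, and it no longer depends on $c$.

\section{Conclusions}

We have found the limiting shape of the fundamental $n$-order rogue wave of the FL equation, for every background with $0<ac^2<2$ and uniformly in the plane. It is a ridge along the line $t=0$, with height $(2n+1)c$, length $2\chi_*(2n+1)/a$ and duration of order $n^{-2}$. Its crest is the elementary curve \eqref{crest}. At a point of the crest with height $h$, the profile in time is $hQ(h^2t)$, where $Q$ is expressed by the odd solution of eq.~\eqref{P3}. The exponent at the ends of the crest changes from $3/2$ through $5/4$ to $1$ as $ac^2$ crosses $1$.

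The error in the cross-section is bounded independently of $n$, but our proof for the crest uses compactness and gives no rate. For rogue waves with other parameters, Theorem \ref{thm:all} shows that a height of order $n$ always forces a length of order $n$. We have not determined their crests.

\end{document}
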